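\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\supp}{\operatorname{supp}}

\title{Optimal acyclic edge colorings of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a'(G)$ be the least number of colors in a proper edge coloring of $G$
with no two-colored cycle. We prove that $a'(G)=\Delta$ for every
$k$-degenerate graph $G$ of maximum degree $\Delta\ge10^6k$. This establishes
the acyclic edge coloring conjecture for these graphs, and extends Cranston's
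theorem on planar graphs to every class of bounded degeneracy. With a larger
absolute constant, the same conclusion holds for list colorings. The proof
combines the random local pairings of Lin and Yang with a Hall-type argument
in a bounded-degree expander.
\end{abstract}

\section{Introduction}

In sparse graphs, a large maximum degree often makes the trivial lower bound
for an edge coloring problem exact. We show that this remains true when
two-colored cycles are forbidden.

An edge coloring is \emph{acyclic} if adjacent edges receive different colors
and every cycle receives at least three colors. The \emph{acyclic chromatic
index} $a'(G)$ is the least number of colors in such a coloring of $G$. The
edges at a vertex need different colors, so $a'(G)$ is at least the maximum
degree $\Delta=\Delta(G)$. The central conjecture in the area says that two
further colors always suffice.

\begin{conjecture}[Fiam\v{c}\'ik~\cite{F78}; Alon, Sudakov and Zaks~\cite{ASZ01}]
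\label{conj:AECC}
Every graph $G$ satisfies $a'(G)\le\Delta(G)+2$.
\end{conjecture}

Alon, McDiarmid and Reed~\cite{AMR91} used the local lemma to prove that
$a'(G)=O(\Delta)$, and the constant has since been lowered several times; see,
for example,~\cite{EP13}. Conjecture~\ref{conj:AECC} holds when the girth is at
least a large multiple of $\Delta\log\Delta$~\cite{ASZ01}. Cai, Perarnau, Reed
and Watts~\cite{CPRW17} obtained the bound $(1+\varepsilon)\Delta+O(1)$ when
the girth is large in terms of $\varepsilon$.

A graph is \emph{$k$-degenerate} if each of its subgraphs has a vertex of degree
at most $k$. Vizing~\cite{V65} proved that a $k$-degenerate graph with
$\Delta\ge2k$ has a proper edge coloring with $\Delta$ colors. For acyclic
colorings, Basavaraju and Chandran~\cite{BC12} proved the bound $\Delta+1$ when
$k=2$. Anto, Basavaraju, Hegde and Kulamarva~\cite{ABHK24} proved the bound
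$\Delta+5$ when $k=3$, and $\lceil(k+1)\Delta/2\rceil+1$ when $k\ge4$.
Basavaraju, Chandran, Cohen, Havet and M\"uller~\cite{BCCHM11} showed that
$a'(G)=\Delta$ for planar graphs of girth at least five and large maximum degree,
and conjectured that the girth condition is unnecessary. Cranston~\cite{C19}
confirmed this for $\Delta\ge4.2\cdot10^{14}$, by an argument that relies on the
structure of plane graphs. These results leave open whether sparsity alone is
enough, as it is in Vizing's theorem.

\begin{problem}\label{prob}
Is there, for every $k$, a number $\Delta_0(k)$ such that every $k$-degenerate
graph $G$ with $\Delta(G)\ge\Delta_0(k)$ satisfies $a'(G)=\Delta(G)$?
\end{problem}

To our knowledge, even the weaker bound of Conjecture~\ref{conj:AECC} was not
known for $3$-degenerate graphs of large maximum degree. We solve
Problem~\ref{prob} with a linear function $\Delta_0$.

\begin{theorem}\label{thm:main}
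Every $k$-degenerate graph $G$ satisfies $a'(G)\le\max\{\Delta(G),10^6k\}$.
In particular, $a'(G)=\Delta(G)$ whenever $\Delta(G)\ge10^6k$.
\end{theorem}

The dependence on $k$ is optimal up to the constant. Indeed, $K_{k+1}$ is
$k$-degenerate and, for $k\ge2$, has no acyclic coloring with $k$ colors, since
any two color classes would be perfect matchings. Theorem~\ref{thm:main} applies
to every proper minor-closed class, and for planar graphs it lowers Cranston's
threshold to $5\cdot10^6$. It does not settle Conjecture~\ref{conj:AECC} in
general; for instance, it does not reach the conjectured bound for regular graphs.

Our second theorem allows each edge to have its own list of colors.

\begin{theorem}\label{thm:list}
There is an absolute constant $C$ with the following property. If $G$ is
$k$-degenerate and every edge $e$ has a list $L(e)$ of at least
$\max\{\Delta(G),Ck\}$ colors, then $G$ has an acyclic edge coloring in which
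each edge $e$ receives a color from $L(e)$.
\end{theorem}

In particular, the list chromatic index equals $\Delta$ when $\Delta\ge Ck$, so
the list edge coloring conjecture holds in this range. Borodin, Kostochka and
Woodall~\cite{BKW97} obtained this equality when $\Delta$ is at least quadratic
in the maximum average degree. We know of no earlier linear bound, even without
the condition on cycles.

The proof has two ingredients. The first is the method that Lin and
Yang~\cite{LY26} used to decompose sparse random graphs into paths. They pair the
edges at each vertex at random, so that the required count of trails holds
automatically. They then exclude cycles of all lengths with the lopsided local
lemma, using weights exponential in the length and a bound on the total weight at
each incidence. We pair edges with \emph{slots}, each of which carries at most
eight colors, and use degeneracy where they use a spectral estimate.

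The second ingredient is the choice of the color sets of the slots. They form an
expander, so Hall's theorem selects the final colors one vertex at a time with no
color to spare. This use of a flexible bipartite template follows an idea of
Montgomery~\cite{M19}. For Theorem~\ref{thm:list} the template is itself random,
and both edges and colors choose partners, as in a theorem of Walkup~\cite{W80}.

Notation, a bound on the number of cycles and the template are in
Section~\ref{sec:prelim}. The pairing argument is in Section~\ref{sec:pairing}.
In Section~\ref{sec:main} we select the colors and prove both theorems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $k$ is a positive integer. We write
$[Q]=\{1,\dots,Q\}$, and $\ee$ is the base of the natural logarithm. We use the
bound $\binom mw\le(\ee m/w)^w$. The vector $\one$ has all entries equal to one,
$\one_A$ is the indicator vector of $A$, and $\|\cdot\|$ is the Euclidean norm.

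Suppose that the vertices of a graph are linearly ordered. The \emph{head} of an
edge is its earlier end and the \emph{tail} is its later end. Let $I(v)$ be the
set of edges with head $v$, let $O(v)$ be the set of edges with tail $v$, and put
$d^+(v)=|O(v)|$. For an integer $Q\ge k$, an ordered graph is a
\emph{$(k,Q)$-graph} if $d^+(v)\le k$ for every $v$, and every vertex with
$I(v)\ne\varnothing$ has degree exactly $Q$. Thus its maximum degree is at most
$Q$, and $|I(v)|=Q-d^+(v)$ whenever $I(v)\ne\varnothing$.

Every $k$-degenerate graph with maximum degree at most $Q$ is a subgraph of a
$(k,Q)$-graph. To see this, order its vertices so that each has at most $k$
earlier neighbors. Attach pendant edges until every original vertex has degree
$Q$, and put the new vertices last.

We will give each edge $e$ a set $S(e)$ of colors, called its \emph{shortlist}.
For a set $A$ of edges, let $S(A)=\bigcup_{e\in A}S(e)$. The shortlists are
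\emph{good} if the following conditions hold.
\begin{enumerate}
\item[(S1)] For every vertex $v$ and every $A\subseteq I(v)$, we have
$|S(A)|\ge|A|+\min\{|A|,d^+(v)\}$.
\item[(S2)] For every vertex $v$ and distinct $f,f'\in O(v)$, the sets $S(f)$ and
$S(f')$ are disjoint, and there is no $e\in I(v)$ for which $S(e)$ meets both.
\item[(S3)] No even cycle can be colored alternately with two distinct colors so
that every edge receives a color from its shortlist.
\end{enumerate}

\begin{lemma}\label{lem:cycles}
For $\ell\ge2$, each edge of a $(k,Q)$-graph lies in at most $(4kQ)^{\ell-1}$
cycles of length $2\ell$.
\end{lemma}
\begin{proof}
Deleting the given edge from such a cycle leaves a path with $2\ell-1$ edges.
Traverse this path in a direction in which at least $\ell$ steps go from tail to
head. At least $\ell-1$ of these are among the first $2\ell-2$ steps, and the
first $2\ell-2$ steps determine the cycle. There are two choices for the starting
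vertex and $\binom{2\ell-2}{\ell-1}\le4^{\ell-1}/2$ choices for the positions of
$\ell-1$ such steps. Each of these steps can be taken in at most $k$ ways, and
each of the other $\ell-1$ steps in at most $Q$ ways.
\end{proof}

We use the existence of bipartite Ramanujan multigraphs in the following form.

\begin{lemma}[Marcus--Spielman--Srivastava~{\cite[Theorem~1.1]{MSS18}}]\label{lem:MSS}
For all integers $Q\ge2$ and $t\ge3$, there is a sum $M$ of $t$ permutation
matrices of order $Q$ such that $\|My\|^2\le4(t-1)\|y\|^2$ and
$\|M^{\mathsf T}y\|^2\le4(t-1)\|y\|^2$ for every vector $y$ orthogonal to $\one$.
\end{lemma}

\begin{lemma}\label{lem:template}
Let $Q\ge64k$. There are nonempty sets $\Lambda_1,\dots,\Lambda_Q\subseteq[Q]$,
each of size at most eight, such that every element of $[Q]$ lies in at most eight
of them and
\[
 \Bigl|\bigcup_{s\in A}\Lambda_s\Bigr|\ge|A|+\min\{|A|,j\}
 \qquad\text{for all }0\le j\le k\text{ and }A\subseteq[Q-j].
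\]
\end{lemma}
\begin{proof}
Take $M$ from Lemma~\ref{lem:MSS} with $t=8$. Call its column indices
\emph{slots} and its row indices \emph{colors}, and let
$\Lambda_s=\{c:M_{cs}>0\}$. The bounds on the sizes are immediate. Each
$\Lambda_s$ meets at most $64$ of the sets, itself included, so we can greedily
choose $k$ pairwise disjoint ones. Renumber the slots so that these are the last $k$.

For a nonempty set $A$ of slots, put $N(A)=\bigcup_{s\in A}\Lambda_s$ and
$\alpha=|A|/Q$. Write $\one_A=\alpha\one+y$, where $y$ is orthogonal to $\one$ and
$\|y\|^2=\alpha(1-\alpha)Q$. Since $My$ is also orthogonal to $\one$,
\[
 \|M\one_A\|^2\le64\alpha^2Q+28\alpha(1-\alpha)Q=(28+36\alpha)|A|.
\]
The vector $M\one_A$ has support $N(A)$, and its entries sum to $8|A|$.
Cauchy--Schwarz therefore gives Tanner's bound~\cite{T84},
\begin{equation}\label{eq:tanner}
 |N(A)|\ge\frac{16|A|}{7+9|A|/Q}.
\end{equation}
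The same bound holds for a set $B$ of colors, with
$N(B)=\{s:\Lambda_s\cap B\ne\varnothing\}$.

Now let $A\subseteq[Q-j]$. If $\alpha\le1/9$, then \eqref{eq:tanner} gives
$|N(A)|\ge2|A|$. If $1/9<\alpha\le8/9$, it gives
\[
 |N(A)|-|A|\ge\frac{9\alpha(1-\alpha)}{7+9\alpha}\,Q\ge\frac Q{18}\ge j.
\]
Finally, suppose that $\alpha>8/9$, and let $B=[Q]\setminus N(A)$. By
\eqref{eq:tanner} we have $|N(A)|\ge|A|$, so $|B|<Q/9$ and hence
$|N(B)|\ge2|B|$. The last $j$ sets are disjoint, so at most $|B|$ slots of $N(B)$
are among the last $j$. The other slots of $N(B)$ lie in $[Q-j]\setminus A$.
Hence $|A|+|B|\le Q-j$, that is, $|N(A)|\ge|A|+j$.
\end{proof}

\section{Pairing incident edges with slots}\label{sec:pairing}

Our probabilistic tool is the lopsided local lemma of Erd\H{o}s and
Spencer~\cite{ES91}, in its general form.

\begin{lemma}[lopsided local lemma; see~\cite{LS07}]\label{lem:LLL}
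Let $\mathcal B$ be a finite family of events. For each $\mathcal E\in\mathcal B$,
let $\Gamma(\mathcal E)\subseteq\mathcal B\setminus\{\mathcal E\}$ and
$x_{\mathcal E}\in[0,1)$. Suppose that
\begin{equation}\label{eq:lopsided}
 \Pr\Bigl(\mathcal E\Bigm|\bigcap_{\mathcal A\in\mathcal F}\overline{\mathcal A}\Bigr)
 \le\Pr(\mathcal E)
\end{equation}
for every $\mathcal F\subseteq\mathcal B\setminus(\Gamma(\mathcal E)\cup\{\mathcal E\})$
for which the left side is defined, and that
$\Pr(\mathcal E)\le x_{\mathcal E}\prod_{\mathcal A\in\Gamma(\mathcal E)}(1-x_{\mathcal A})$.
Then with positive probability no event of $\mathcal B$ occurs.
\end{lemma}

In both of our applications, each event $\mathcal E$ has a nonempty finite
\emph{support} $\supp\mathcal E$ and a nonnegative \emph{weight} $x_{\mathcal E}$.
The \emph{load} of an object is the total weight of the events whose supports
contain it. The next lemma isolates the calculation that ends the proof
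of~\cite[Lemma~3.2]{LY26}.

\begin{lemma}\label{lem:load}
Let $0<\varepsilon\le1/2$. Suppose that \eqref{eq:lopsided} holds whenever all
events of $\mathcal F$ have supports disjoint from $\supp\mathcal E$. If
$x_{\mathcal E}\ge\ee^{2\varepsilon|\supp\mathcal E|}\Pr(\mathcal E)$ for every
$\mathcal E\in\mathcal B$ and every load is at most $\varepsilon$, then with
positive probability no event of $\mathcal B$ occurs.
\end{lemma}
\begin{proof}
Let $\Gamma(\mathcal E)$ consist of the other events whose supports meet
$\supp\mathcal E$. Their total weight is at most $\varepsilon|\supp\mathcal E|$.
Every weight is at most $1/2$, and $1-x\ge\ee^{-2x}$ on $[0,1/2]$. Hence
$\prod_{\mathcal A\in\Gamma(\mathcal E)}(1-x_{\mathcal A})
\ge\ee^{-2\varepsilon|\supp\mathcal E|}$, and Lemma~\ref{lem:LLL} applies.
\end{proof}

In the key lemma, (S1) holds for every choice of the pairings. The local lemma is
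needed only for (S2) and (S3).

\begin{lemma}[Key Lemma]\label{lem:key}
If $Q\ge10^6k$, then every $(k,Q)$-graph has good shortlists contained in $[Q]$.
\end{lemma}
\begin{proof}
Take the sets $\Lambda_s$ from Lemma~\ref{lem:template}. For every vertex $v$
with $I(v)\ne\varnothing$, choose a bijection $\sigma_v:I(v)\to[Q-d^+(v)]$
uniformly at random, independently of the other vertices. For $e\in I(v)$, put
$S(e)=\Lambda_{\sigma_v(e)}$. Lemma~\ref{lem:template} shows that (S1) always holds.

An \emph{assignment} is a pair $(e,s)$, where $e$ is an edge with head $v$ and
$s\in[Q-d^+(v)]$. It \emph{holds} if $\sigma_v(e)=s$. A set of assignments is
\emph{consistent} if its edges are distinct and edges with a common head have
distinct slots. We identify a consistent set with the event that all its members
hold. Call slots $s,s'$ \emph{close} if some $\Lambda_{s''}$ meets both
$\Lambda_s$ and $\Lambda_{s'}$. Each slot is close to at most $8^4$ slots. If
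$\Lambda_s$ meets $\Lambda_{s'}$, then $s$ and $s'$ are close, as we may take $s''=s$.

The \emph{bad events} are the consistent sets of the following two types.
\begin{enumerate}
\item[(I)] Sets $\{(f,s),(f',s')\}$, where $f,f'$ are distinct edges with the same
tail and $s,s'$ are close.
\item[(II)] Sets $\{(e_i,s_i):1\le i\le2\ell\}$, where $e_1,\dots,e_{2\ell}$ form
a cycle in this order, and there are distinct colors $a,b$ with
$a\in\Lambda_{s_i}$ for odd $i$ and $b\in\Lambda_{s_i}$ for even $i$.
\end{enumerate}
If no event of type (I) occurs, then (S2) holds. If no event of type (II) occurs,
then (S3) holds.

For each of its assignments $(e,s)$, the support of a bad event contains two
objects: the edge $e$, and the pair $(v,s)$, where $v$ is the head of $e$. Thus an
event with $m$ assignments has a support of size $2m$.

\begin{claim}\label{clm:switch}
Inequality \eqref{eq:lopsided} holds whenever all events of $\mathcal F$ have
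supports disjoint from $\supp\mathcal E$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:switch}]
We adapt the switching of~\cite[Claim~1]{LY26} to bijections; see
also~\cite{ES91,LS07}. For an assignment $(e,s)$ with head $v$, let $\phi_{e,s}$
change an outcome by exchanging the slots of $e$ and $\sigma_v^{-1}(s)$. It does
nothing if these edges coincide.

Let $(e_1,s_1),\dots,(e_m,s_m)$ be the assignments of $\mathcal E$, and let
$\Omega_i$ be the set of outcomes in which the first $i$ of them hold. By
consistency, $\phi_{e_i,s_i}$ maps $\Omega_{i-1}$ into $\Omega_i$. Every outcome in
$\Omega_i$ has the same number of preimages in $\Omega_{i-1}$, namely one for each
slot at the head of $e_i$ that the first $i-1$ assignments leave unused. The
composition $\Phi$ of these $m$ maps therefore turns a uniform outcome into a
uniform outcome in $\Omega_m=\mathcal E$.

The map $\phi_{e,s}$ can destroy an assignment only if that assignment uses the
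edge $e$, or uses the slot $s$ at the head of $e$. Hence an event of $\mathcal F$
that holds in an outcome $\omega$ also holds in $\Phi(\omega)$. Writing
$\mathcal N=\bigcap_{\mathcal A\in\mathcal F}\overline{\mathcal A}$, we obtain
$\Phi^{-1}(\mathcal N)\subseteq\mathcal N$. Thus
$\Pr(\mathcal N\mid\mathcal E)\le\Pr(\mathcal N)$, which is equivalent
to~\eqref{eq:lopsided}.
\end{proof}

Put $p=5/(4Q)$, and give a bad event with $m$ assignments the weight $p^m$.

\begin{claim}\label{clm:load}
Every load is at most $1/20$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:load}]
Each object is used by at most $Q$ assignments. It therefore suffices to show that
the bad events containing a given assignment $(e,s)$ have total weight at most
$1/(20Q)$.

At most $8^4k$ of these events have type (I). Their total weight is at most
\[
 8^4kp^2=\frac{6400k}{Q^2}\le\frac{0.0064}{Q}.
\]
For type (II), fix a cycle of length $2\ell$ through $e$. There are at most eight
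choices for the color in $\Lambda_s$, at most $Q$ for the other color, and at most
eight for the slot of each of the other $2\ell-1$ edges. By
Lemma~\ref{lem:cycles}, the total weight of these events over all cycles is at most
\[
 \sum_{\ell\ge2}(4kQ)^{\ell-1}\,Q\,(8p)^{2\ell}
 =\frac{100}{Q}\sum_{\ell\ge2}\Bigl(\frac{400k}{Q}\Bigr)^{\ell-1}
 \le\frac{0.0401}{Q}.
\]
The two bounds sum to less than $1/(20Q)$.
\end{proof}

It remains to compare weights with probabilities. In a bad event $\mathcal E$ with
$m$ assignments, at most two edges have any given head. Each bijection has at
least $Q-k$ slots, so $\Pr(\mathcal E)\le(Q-k-1)^{-m}$. Since $\ee^{1/5}<1.23$ and
$Q-k-1\ge0.99Q$, we have
\[
 \ee^{2\cdot\frac1{20}\cdot2m}\Pr(\mathcal E)
 \le\Bigl(\frac{1.23}{0.99Q}\Bigr)^m\le p^m.
\]
By Claims~\ref{clm:switch} and~\ref{clm:load}, Lemma~\ref{lem:load} applies with
$\varepsilon=1/20$. Some outcome avoids all bad events, and its shortlists are good.
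\end{proof}

\section{Proof of the main theorems}\label{sec:main}

We first show that good shortlists always yield the required coloring.

\begin{lemma}\label{lem:color}
If a $(k,Q)$-graph has good shortlists, then it has an acyclic edge coloring in
which every edge receives a color from its shortlist.
\end{lemma}
\begin{proof}
Process the vertices in order, coloring the edges of $I(v)$ when $v$ is reached.
At that time the edges of $O(v)$ are already colored, since their heads precede
$v$. Let $X$ be the set of their colors. Then $|X|\le d^+(v)$, and by (S2) the
shortlist of each edge of $I(v)$ contains at most one color of $X$. For
$A\subseteq I(v)$, it follows that $|S(A)\cap X|\le\min\{|A|,d^+(v)\}$. By (S1),
$|S(A)\setminus X|\ge|A|$. Hall's theorem now gives the edges of $I(v)$ distinct
colors, taken from their shortlists and lying outside $X$.

Two edges at a vertex $v$ have different colors by construction if at least one of
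them is in $I(v)$, and by (S2) if both are in $O(v)$. So the coloring is proper. A
two-colored cycle would be even and alternating, contrary to (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=\max\{\Delta(G),10^6k\}$, and extend $G$ to a $(k,Q)$-graph. By
Lemmas~\ref{lem:key} and~\ref{lem:color}, this graph has an acyclic edge coloring
with colors in $[Q]$. Its restriction to $G$ is acyclic.
\end{proof}

With arbitrary lists, a fixed template need not fit the colors available at a
vertex. We therefore choose the template at random and add the failures of (S1) to
the bad events. The following estimate bounds their probabilities.

\begin{lemma}\label{lem:distinct}
Let $1\le w\le m$, and let $Y_1,\dots,Y_m$ be independent random variables.
Suppose that $\Pr(Y_i\in W)\le\beta$ for every $i$ and every set $W$ with $|W|<w$.
Then the probability that they take fewer than $w$ distinct values is at most
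$\binom mw\beta^{m-w}$.
\end{lemma}
\begin{proof}
If they do, then some $w$ of the variables already show all the values taken. Fix
these $w$ indices and condition on their outcomes, which must form a set $W$ with
$|W|<w$. The other $m-w$ variables all fall in $W$ with probability at most
$\beta^{m-w}$.
\end{proof}

\begin{lemma}\label{lem:listkey}
There is an absolute constant $C$ with the following property. If $Q\ge Ck$ and
every edge $e$ of a $(k,Q)$-graph has a list $L(e)$ of exactly $Q$ colors, then
there are good shortlists $S(e)\subseteq L(e)$.
\end{lemma}
\begin{proof}
Put $\varepsilon=1/200$ and $\theta=\ee^{2\varepsilon}$, so that $19\theta/20<1$.
We will choose a large integer $t\ge4$, and then $C\ge20$ large in terms of $t$.

Fix a vertex $v$ with $I(v)\ne\varnothing$, and let $d=|I(v)|=Q-d^+(v)\ge4Q/5$. A
color is \emph{popular} at $v$ if it lies in the lists of more than $d/2$ edges of
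$I(v)$. If there are at least $Q$ popular colors, let $H$ consist of $Q$ of them.
Otherwise, let $H$ consist of all of them. Put $h=Q-|H|$. The list of each
$e\in I(v)$ contains at least $h$ colors that are not popular; fix a set $L_0(e)$
of exactly $h$ such colors.

We make the following \emph{draws} at $v$. The outcome of each draw is a pair
$(e,c)$ with $e\in I(v)$ and $c\in L(e)$.
\begin{enumerate}
\item[(D1)] For each $e\in I(v)$, make $t$ draws $(e,c)$ with $c$ uniform in $L(e)$.
\item[(D2)] For each $c\in H$, make $t$ draws $(e,c)$ with $e$ uniform among the
edges of $I(v)$ whose lists contain $c$.
\item[(D3)] Make $th$ draws, each uniform among the $dh$ pairs $(e,c)$ with
$e\in I(v)$ and $c\in L_0(e)$.
\end{enumerate}
All draws, at all vertices, are independent. Let $S(e)$ be the set of colors $c$
for which $(e,c)$ is drawn. No color occurs in both (D2) and (D3) at the same
vertex. Hence the expected number of draws with any given outcome $(e,c)$ is at most
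\begin{equation}\label{eq:intensity}
 \frac tQ+\frac{2t}{d}\le\mu,\qquad\text{where }\mu=\frac{4t}{Q}.
\end{equation}

The support of each bad event $\mathcal E$ below is the set of draws named in its
definition, and its weight is $\theta^{|\supp\mathcal E|}\Pr(\mathcal E)$. An event
is determined by the draws in its support, so the first hypothesis of
Lemma~\ref{lem:load} holds by independence.

The \emph{local} bad events at $v$ are as follows.
\begin{enumerate}
\item[(a)] For $A\subseteq I(v)$ with $1\le|A|\le9Q/10$: the $t|A|$ draws in (D1)
belonging to $A$ show fewer than $\min\{2|A|,\lceil19Q/20\rceil\}$ colors.
\item[(b)] For $B\subseteq H$ with $1\le|B|\le Q/10$: the $t|B|$ draws in (D2)
belonging to $B$ show fewer than $2|B|$ edges.
\item[(c)] If $h>0$: there are a set $A'\subseteq I(v)$ and a set $W$ of colors,
with $|A'|<Q/10$ and $|W|+|A'|/2<h$, such that each of the $th$ draws in (D3) has
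its edge in $A'$ or its color in $W$.
\end{enumerate}

\begin{claim}\label{clm:hall}
If no local bad event at $v$ occurs, then (S1) holds at $v$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:hall}]
Let $A\subseteq I(v)$ be nonempty. If $|A|\le9Q/10$, then (S1) follows from (a)
and $d^+(v)\le Q/20$. Otherwise, let $A'=I(v)\setminus A$ and $s=|A'|<Q/10$.

At most $s/2$ colors of $H$ are missing from $S(A)$. If not, take a set $B$ of
$\lfloor s/2\rfloor+1\le Q/10$ missing colors. All their draws in (D2) have their
edges in $A'$, and $|A'|<2|B|$, so an event of type (b) occurs. Next, the draws in
(D3) with their edges in $A$ show at least $h-s/2$ colors. If not, the event (c)
occurs with $W$ the set of these colors. None of these colors lies in $H$. Therefore
\[
 |S(A)|\ge(|H|-s/2)+(h-s/2)=Q-s=|A|+d^+(v).\qedhere
\]
\end{proof}

\begin{claim}\label{clm:local}
If $t$ is a sufficiently large absolute constant, then the local bad events at $v$
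have total weight at most $\varepsilon/2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:local}]
Consider an event of type (a) or (b) defined by a set of size $i$.
Lemma~\ref{lem:distinct} applies with $m=ti$, $w\le2i$ and
$\beta=\min\{5i/Q,19/20\}$. For type (b), this uses $4i/d\le5i/Q\le1/2$. The
probability of the event is thus at most
\[
 \binom{ti}{2i}\beta^{(t-2)i}
 \le\Bigl((\ee t)^2\,\frac{5i}{Q}\Bigl(\frac{19}{20}\Bigr)^{t-3}\Bigr)^{i}.
\]
There are at most $(\ee Q/i)^i$ sets of size $i$ for each of the two types. These
events therefore have total weight at most $2\sum_{i\ge1}\gamma^i$, where
$\gamma=5\ee(\ee t)^2\theta^t(19/20)^{t-3}$.

Suppose that (c) occurs. We may assume that every member of $A'$ and of $W$
appears in some draw in (D3). Since $|A'|+|W|<2h$, some $2h$ of these draws show
all the members. There are at most $(\ee t)^{2h}$ ways to select these draws.
Given their outcomes, there are at most $4^{2h}$ choices for $(A',W)$. A color
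that is not popular appears in a given draw with probability at most $1/(2h)$. So,
for each admissible choice, each remaining draw has its edge in $A'$ or its color
in $W$ with probability at most
\[
 \frac{|A'|}{d}+\frac{|W|}{2h}\le\frac18+\frac12=\frac58.
\]
Hence the weight of (c) is at most $(\gamma')^h$, where
$\gamma'=(4\ee t)^2\theta^t(5/8)^{t-2}$. Both $\gamma$ and $\gamma'$ tend to zero
as $t\to\infty$, which proves the claim.
\end{proof}

Fix $t$ as in Claim~\ref{clm:local}. To enforce (S2) and (S3), call a set of pairs
$(e,c)$ with $c\in L(e)$ a \emph{pattern} if it has one of the following forms.
\begin{enumerate}
\item[(i)] $\{(f,c),(f',c)\}$, where $f,f'$ are distinct edges with the same tail.
\item[(ii)] $\{(f,c),(e,c),(e,c'),(f',c')\}$, where $c\ne c'$ and, for some vertex
$u$, we have $e\in I(u)$ and distinct $f,f'\in O(u)$.
\item[(iii)] The edges of an even cycle, paired alternately with two distinct colors.
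\end{enumerate}
For each pattern and each way of choosing a different draw for each of its pairs,
we add the bad event that all these draws have the prescribed outcomes. If none of
these events occurs, then (S2) and (S3) hold.

A given pair $(g,c)$ lies in at most $k$ patterns of form (i). It lies in at most
$kQ^2+k^2Q\le2kQ^2$ patterns of form (ii), where the two terms correspond to
$g\in O(u)$ and $g\in I(u)$. By Lemma~\ref{lem:cycles}, it lies in at most
$Q(4kQ)^{\ell-1}$ patterns of form (iii) and size $2\ell$.

Fix a draw, and group the new events involving it by the outcome $(g,c)$ that they
prescribe for it. The probabilities of these outcomes sum to at most one. For each
other pair in a pattern, summing over the draws that could produce it gives a
factor of at most $\mu$, by~\eqref{eq:intensity}. The new events therefore add at most
\[
 \theta^2k\mu+2\theta^4kQ^2\mu^3
 +\sum_{\ell\ge2}Q(4kQ)^{\ell-1}\theta^{2\ell}\mu^{2\ell-1}
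\]
to the load of the draw. This expression equals
\[
 (4\theta^2t+128\theta^4t^3)\frac kQ
 +4\theta^2t\sum_{\ell\ge2}\Bigl(\frac{64\theta^2t^2k}{Q}\Bigr)^{\ell-1},
\]
which is at most $\varepsilon/2$ when $Q\ge Ck$ and $C$ is large enough.

Together with Claim~\ref{clm:local}, this shows that every load is at most
$\varepsilon$. By Lemma~\ref{lem:load}, some outcome avoids all bad events. Its
shortlists satisfy (S2) and (S3), and they satisfy (S1) by Claim~\ref{clm:hall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Take an integer $C$ as in Lemma~\ref{lem:listkey}, and let
$Q=\max\{\Delta(G),Ck\}$. Shrink each list to exactly $Q$ colors. Extend $G$ to a
$(k,Q)$-graph, giving each new edge an arbitrary list of $Q$ colors.
Lemma~\ref{lem:listkey} provides good shortlists inside the lists, and
Lemma~\ref{lem:color} turns them into an acyclic edge coloring. Its restriction to
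$G$ is the required coloring.
\end{proof}

\section*{AI Declaration}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
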